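# A short proof of the unified description of $U_q(A_1^{(1)})$ and $U_q(C(2)^{(2)})$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Khoroshkin, Lukierski and Tolstoy [KLT] describe $U_q(A_1^{(1)})$ and $U_q(C(2)^{(2)})$ by one set of formulas containing a sign $\varepsilon=\pm1$. The description covers the braid automorphisms, the relations between root vectors, the current realization, the universal $R$-matrices and the extremal projector. In [KLT] the braid action rests on an omitted "tedious calculation", the proof of the relations is outlined, and the $R$-matrices and the projector are quoted from earlier work.

**Known proofs.** The sign can be absorbed by adjoining parity operators (Zhang [Zh], Xu–Zhang [XZ]). This moves the difficulty to the even case, where the following is known.

- Damiani [Da1] and Beck [Be] derive the relations using Lusztig's braid action.
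- The most elementary proof I know is by Li, Maruyama and Yamane [LMY]. It treats the positive part directly, by several pages of bracket computations with double sums.
- The $R$-matrix is obtained from PBW bases and the quantum double [LSS, Da2].
- The current coproduct is treated in [KT], and its integral $R$-matrix in [DKP].
- For the projector see the survey [To]. I know no detailed published proof in the affine case.

**What is new.** The contribution is a shorter proof, starting from the defining relations.

1. The relations follow from an induction on a single statement. Taking a logarithm *inside* the induction reduces the long computation of [LMY] to one line (§3). The braid action is then a corollary (§4).
2. The $R$-matrix is verified on one generator, using one $q$-exponential identity (§5).
3. The projector formula follows from the $R$-matrix formula (§7). The proof shows that the order of factors printed in [KLT] must be reversed.

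No PBW theorem, Hopf pairing, Gabber–Kac theorem or previously constructed braid action is used. Beyond Hopf algebra formalism, I use only the triangular decomposition $U=U^-\otimes U^0\otimes U^+$ [Lu, §3.2]. The contour integral in §6 also needs two textbook facts, stated there.

## 2. Statement

Let $q$ be an indeterminate, or a nonzero complex number that is not a root of unity. Let $\varepsilon=1$ for $A_1^{(1)}$ and $\varepsilon=-1$ for $C(2)^{(2)}$. Put
$$Q=\varepsilon q^2,\qquad \kappa=q-q^{-1},\qquad \{u\}=\frac{u-u^{-1}}\kappa,\qquad b_k=\frac{\{Q^k\}}k .$$
Write $(m)_r=1+r+\dots+r^{m-1}$ and $\exp_r(w)=\sum w^m/(m)_r!$. The simple roots are $\alpha_1=\alpha$ and $\alpha_0=\delta-\alpha$, where $(\alpha,\alpha)=2$ and $\delta$ is orthogonal to all roots.

The (super)algebra $\mathcal U$ is generated by Cartan elements $k_\beta=q^{H_\beta}$ and by $e_{\pm\alpha_i}$, which are odd if $\varepsilon=-1$. Its relations are
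$$k_\beta e_{\pm\alpha_i}k_\beta^{-1}=q^{\pm(\beta,\alpha_i)}e_{\pm\alpha_i},\qquad e_{\alpha_i}e_{-\alpha_j}-\varepsilon e_{-\alpha_j}e_{\alpha_i}=\delta_{ij}\{k_{\alpha_i}\},$$
$$u^3v-(Q+1+Q^{-1})(u^2vu-uvu^2)-vu^3=0\quad\text{for }(u,v)=(e_{\pm\alpha_i},e_{\pm\alpha_j}),\ i\ne j .$$
For simple $\beta$, the coproduct is $\Delta_q e_\beta=e_\beta\otimes1+k_\beta^{-1}\otimes e_\beta$ and $\Delta_qe_{-\beta}=e_{-\beta}\otimes k_\beta+1\otimes e_{-\beta}$, with the Koszul sign rule. The extra generator $k_{\rm d}$ of [KLT] only records the grading, so we suppress it.

### Removing the sign

Adjoin the parity operator $\sigma$, with $\sigma=1$ if $\varepsilon=1$. Set
$$E_1=e_{\alpha_1},\quad E_0=\varepsilon e_{\alpha_0},\quad F_1=e_{-\alpha_1}\sigma,\quad F_0=\varepsilon e_{-\alpha_0}\sigma,\quad K_i=k_{\alpha_i}\sigma .$$
The Serre relations are unchanged. The other relations become
$$K_iE_jK_i^{-1}=Q^{\pm1}E_j,\qquad K_iF_jK_i^{-1}=Q^{\mp1}F_j,\qquad [E_i,F_j]=\delta_{ij}\{K_i\},$$
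with the upper sign for $i=j$. All brackets in this paper are ordinary commutators.

Let $U$ be the algebra with this presentation, so that $\mathcal U\rtimes\langle\sigma\rangle=U\rtimes\langle\sigma\rangle$. Write $K=K_1$ and $C=K_0K_1$. The element $C$ is central. There are two commuting anti-involutions of $U$:
$$*:\ E_i\leftrightarrow F_i,\ \ K_i\mapsto K_i^{-1},\ \ q\mapsto q^{-1};\qquad\quad \rho:\ E_0\leftrightarrow E_1,\ \ F_0\leftrightarrow F_1,\ \ K_0\leftrightarrow K_1^{-1}.$$
For numerical $q$, the map $*$ links the algebras for $q$ and $q^{-1}$, which we treat together.

### Root vectors

Put $\langle u,v\rangle=uv-Q^{-1}vu$ and $h_1=\langle E_1,E_0\rangle$. Let $D$ be the derivation $Du=b_1^{-1}[u,h_1]$. Define
$$x_n=D^nE_1\ \ (n\ge0),\qquad Y_n=(-D)^{n-1}E_0,\quad \phi_n=\kappa\langle E_1,Y_n\rangle\ \ (n\ge1).$$
Set $\phi_0=1$ and $\phi_n=0$ for $n<0$. Define $h_{\pm k}$ by
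$$\Phi(z)=\sum\phi_nz^n=\exp\Big(\kappa\sum_{k\geq1} h_kz^k\Big),\qquad h_{-k}=h_k^* .$$

The root vectors $E_\gamma$ are listed in the table, and $F_\gamma=E_\gamma^*$. The vectors $e_{\pm\gamma}$ of [KLT] obey the same recursions up to signs, which the table records.

| $\gamma$ | $E_\gamma$ | $F_\gamma$ | $K_\gamma$ | $Q_\gamma$ | $\kappa_\gamma$ |
|---|---|---|---|---|---|
| $n\delta+\alpha$ | $x_n=e_\gamma$ | $\varepsilon^ne_{-\gamma}\sigma$ | $k_\gamma\sigma$ | $Q$ | $\kappa$ |
| $n\delta$ | $h_n=\varepsilon e_\gamma$ | $\varepsilon^{n+1}e_{-\gamma}$ | $k_\gamma$ | $1$ | $\kappa/b_n$ |
| $n\delta-\alpha$ | $Y_n=\varepsilon e_\gamma$ | $\varepsilon^ne_{-\gamma}\sigma$ | $k_\gamma\sigma$ | $Q$ | $\kappa$ |

The roots are ordered by
$$\alpha<\delta+\alpha<\dots<\delta<2\delta<\dots<2\delta-\alpha<\delta-\alpha .$$
Finally put $y_n=-Y_nK^{-1}C^n$ for $n\ge1$, and extend $x_n,y_n$ to all $n\in\mathbb Z$ by $x_n^*=y_{-n}$. The current modes in $\mathcal U$ are $e_n=x_n$ and $f_n=y_n\sigma$.

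**Theorem.** The following hold for both values of $\varepsilon$.

**(a) Braid action.** There is an automorphism $T$ of $U$ with
$$Tx_n=x_{n+1},\quad Ty_n=y_{n-1},\quad Th_k=h_k,\quad TK=KC,\quad TC=C.$$
There is an automorphism $T_\alpha$ of $\mathcal U$ with $k_\beta\mapsto k_{s_\alpha\beta}$ and
$$e_\alpha\mapsto-e_{-\alpha}k_\alpha,\quad e_{-\alpha}\mapsto-\varepsilon k_\alpha^{-1}e_\alpha,\quad e_{\delta-\alpha}\mapsto e_{\delta+\alpha},\quad e_{-\delta+\alpha}\mapsto\varepsilon e_{-\delta-\alpha}.$$
Hence $T_{\delta-\alpha}=\tau T_\alpha\tau$ is also an automorphism, where $\tau$ is the diagram involution.

**(b) Relations and current realization.** The algebra $U$ is presented by generators $x_n,y_n,h_{\pm k},K^{\pm1}$ and central $C^{\pm1}$, subject to the following relations and their $*$-images. Here $m,n\in\mathbb Z$ and $k,l>0$.
$$Kx_n=Qx_nK,\qquad [K,h_k]=[h_k,h_l]=0,\tag{R1}$$
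$$[x_n,h_k]=b_kx_{n+k},\qquad [h_k,y_n]=b_kC^{-k}y_{n+k},\tag{R2}$$
$$x_mx_{n+1}-Qx_{m+1}x_n+x_nx_{m+1}-Qx_{n+1}x_m=0,\tag{R3}$$
$$\kappa[x_m,y_n]=C^mK\phi^*_{-m-n}-C^nK^{-1}\phi_{m+n},\tag{R4}$$
$$[h_k,h_{-l}]=\delta_{kl}\,b_k\{C^k\}.\tag{R5}$$

**(c) $R$-matrix.** Let $\mathsf K=q^{\frac12H_\alpha\otimes H_\alpha+H_\delta\otimes H_{\rm d}+H_{\rm d}\otimes H_\delta}$ and
$$R_\gamma=\exp_{1/Q_\gamma}(s_\gamma\kappa_\gamma\, e_\gamma\otimes e_{-\gamma}),\qquad s_{n\delta+\alpha}=\varepsilon^{n+1},\quad s_{n\delta}=s_{n\delta-\alpha}=\varepsilon^n .$$
Write the increasing product of the $R_\gamma$ as $R_+R_0R_-$, according to the three rows of the table. Then $R=R_+R_0R_-\mathsf K$ satisfies
$$R\Delta_q=\Delta_q^{\rm op}R,\qquad(\Delta_q\otimes1)R=R^{13}R^{23},\qquad(1\otimes\Delta_q)R=R^{13}R^{12}.$$

**(d) Current coproduct.** The element $J=R_+^{21}$ is a Drinfeld twist, and $\Delta^D=J^{-1}\Delta_qJ$ is given by
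$$\Delta^De_m=e_m\otimes1+\sum_nC^mk_\alpha\phi_n^*\otimes e_{m+n},\qquad \Delta^Df_m=1\otimes f_m+\sum_nf_{m-n}\otimes C^mk_\alpha^{-1}\phi_n,$$
$$\Delta^Dh_k=h_k\otimes1+C^{-k}\otimes h_k,\qquad\Delta^Dh_{-k}=h_{-k}\otimes C^k+1\otimes h_{-k}.$$
On highest weight modules its $R$-matrix is $R_0\mathsf K\bar R$, where
$$\bar R=\prod_{n\in\mathbb Z}^{\rightarrow}\exp_{1/Q}(\kappa f_{-n}\otimes e_n)=\sum_{n\ge0}\frac1{n!}\oint_{D_n}t(z_1)\cdots t(z_n)\prod_j\frac{dz_j}{2\pi iz_j}.$$
Here $e(z)=\sum e_nz^{-n}$, $f(z)=\sum f_nz^{-n}$ and $t(z)=\kappa f(z)\otimes e(z)$. In the integral $q$ is numerical, and $D_n$ is the cycle $|g_1|=\dots=|g_n|=1$ with $g_i=z_i\prod_{j\ne i}(z_i-Qz_j)$.

**(e) Extremal projector.** Put $t_\gamma=Q^{\lfloor{\rm ht}\,\gamma/2\rfloor}$ and
$$p_\gamma=\sum_{m\ge0}\frac{(-\kappa_\gamma)^m}{(m)_{1/Q_\gamma}!\ \prod_{i=1}^m\big(t_\gamma^2Q_\gamma^iK_\gamma-Q_\gamma^{-1}K_\gamma^{-1}\big)}\,F_\gamma^mE_\gamma^m .$$
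The *decreasing* product $p=p_{\delta-\alpha}\cdots p_\alpha$ satisfies $e_{\alpha_i}p=pe_{-\alpha_i}=0$ and $p^2=p\neq0$.

### Comparison with the printed formulas

In $p_\gamma$ the $\sigma$'s cancel. The table turns $p_\gamma$ into the factors (5.4)–(5.9) of [KLT], with the exponent $n+m$ in (5.8) corrected to $2m$. Their order is discussed at the end of §7.

The theorem also corrects some signs:

- The real factors of $R$, and our $f_n$, carry an extra $\varepsilon$.
- The shifts by the central charge in $\Delta^D$, and the scalar in the product for $\bar R$, have corrected signs.
- Several signs and indices in [KLT, Prop. 4.1] should be read as in (7) and (8) below.

I do not reprove the auxiliary converse [KLT, Prop. 2.1(ii)], which is not needed here. Nor do I reprove the vertex-operator rewriting of the integral, which [KLT] import from [DKP].

## 3. One induction

The Serre relations for $E_0,E_1$ say exactly that
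$$x_0x_1=Qx_1x_0,\qquad Y_2Y_1=QY_1Y_2.\tag1$$
For $m\ge0$ and $n\ge1$ put $c_{m,n}=\kappa\langle x_m,Y_n\rangle$, so that $c_{0,n}=\phi_n$. Since $D$ is a derivation,
$$Dc_{m,n}=c_{m+1,n}-c_{m,n+1}.\tag2$$
The map $\rho$ fixes $h_1$ and exchanges $x_n$ with $Y_{n+1}$. So it sends $c_{m,n}$ to $c_{n-1,m+1}$.

**Lemma 1.** For all $k\ge1$ we have $D\phi_k=0$. Moreover $[x_0,h_k]=b_kx_k$ and $[h_k,Y_1]=b_kY_{k+1}$.

*Proof.* The case $k=1$ holds by definition. Let $k\ge2$ and assume $D\phi_j=0$ for $j<k$. By (2), $c_{m,n}=\phi_{m+n}$ whenever $m+n\le k$. In particular $\rho$ fixes $\phi_1,\dots,\phi_k$, and hence $h_k$.

The map $u\mapsto\kappa(uY_l-Q^{-2}Y_lu)$ sends $x_ax_b$ to $x_ac_{b,l}+Q^{-1}c_{a,l}x_b$. Apply it to $x_0x_1=Qx_1x_0$ with $l=j-1$. This gives
$$x_n\phi_j-Qx_{n+1}\phi_{j-1}=\phi_jx_n-Q^{-1}\phi_{j-1}x_{n+1}\tag3$$
for $n=0$ and $2\le j\le k$. For $n=0$, $j=1$, it is the definition of $x_1$. Applying $D^n$ gives (3) whenever $n+j\le k$.

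Work modulo $z^{k+1}$. The operator $S=zD$ acts as a nilpotent shift on the span of the elements $z^nx_n$. For $\xi$ in this span, (3) says that $(\xi-QS\xi)\Phi=\Phi(\xi-Q^{-1}S\xi)$. Therefore
$$\Phi^{-1}\xi\,\Phi=\frac{1-Q^{-1}S}{1-QS}\,\xi .$$
Both sides are unipotent operators applied to $\xi$. Taking their logarithms gives
$$[\xi,\log\Phi]=\kappa\sum_j b_jS^j\xi .$$
Hence $[x_0,h_k]=b_kx_k$, and $\rho$ gives $[h_k,Y_1]=b_kY_{k+1}$.

The difference $\kappa h_k-\phi_k$ is a polynomial in the earlier $\phi_j$, so $\kappa Dh_k=D\phi_k$. We now compute $[\phi_1,h_k]$ in two ways, summing (2) in the last step:
$$-b_1D\phi_k=[\phi_1,h_k]=\kappa\big[\langle x_0,Y_1\rangle,h_k\big]=b_k(c_{k,1}-c_{0,k+1})=kb_k\,D\phi_k .$$
But $\kappa(b_1+kb_k)=(Q+Q^k)(1-Q^{-k-1})\ne0$. So $D\phi_k=0$. ∎

The same nonzero scalar ends the computation in [LMY].

It follows that $c_{m,n}=\phi_{m+n}$ for all $m,n$, and that $Dh_k=0$. Applying powers of $D$ to Lemma 1 gives
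$$[x_n,h_k]=b_kx_{n+k}\quad(n\ge0),\qquad[h_k,Y_n]=b_kY_{n+k}\quad(n\geq1).\tag4$$
Thus $[\phi_l,h_k]=b_k(c_{k,l}-c_{0,k+l})=0$, so the $h_k$ with $k>0$ commute.

Consider the linear map $u^mv^n\mapsto x_mx_n$ on polynomials in two commuting variables. By (1), its kernel contains $v-Qu$. By (4), the kernel is stable under multiplication by each $u^k+v^k$, and hence by every symmetric polynomial. Multiplying $v-Qu$ by $u^mv^n+u^nv^m$ gives (R3) for $m,n\ge0$.

## 4. Proof of (a) and (b)

### The translation

The relations $[E_i,F_j]=\delta_{ij}\{K_i\}$ give
$$DF_1=E_0K^{-1},\qquad DF_0=-K_0E_1 .\tag5$$
We have $h_{-1}=F_0F_1-QF_1F_0$ and $y_{-1}=b_1^{-1}[h_{-1},F_1]$. So (5) gives
$$Dh_{-1}=-K_0\{K\}-\{K_0\}K^{-1}=-\{C\},\qquad Dy_{-1}=(DF_0)^*K^{-1}=-C^{-1}F_1 .$$
Apply $D$ to $[x_0,F_1]=\{K\}$, then apply $*$, then apply $D$ again. We get in turn
$$[x_1,F_1]=-h_1K^{-1},\qquad[x_0,y_{-1}]=-Kh_{-1},\qquad[x_1,y_{-1}]=K\{C\}+C^{-1}\{K\}=\{KC\}.\tag6$$
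Put $Y_0=-F_1K$. Then $DY_0=-Y_1$ by (5), and $\langle x_1,Y_0\rangle=h_1$ by (6). Define $T$ on generators by
$$(E_1,E_0,F_1,F_0,K_1,K_0)\mapsto(x_1,\ Y_0,\ x_1^*,\ Y_0^*,\ KC,\ K^{-1}).$$
The conjugation relations for the $K_i$ are clearly preserved. Up to $*$, the remaining relations become the following.

- $[x_1,x_1^*]=\{KC\}$. This is in (6).
- $[Y_0,Y_0^*]=\{K^{-1}\}$. This is $[E_1,F_1]=\{K\}$.
- $[x_1,K^{-1}x_0]=0$. This is the first relation in (1).
- $x_1x_2=Qx_2x_1$ and $Y_1Y_0=QY_0Y_1$. These are the images of (1), because $h_1$ is fixed. The first is (R3) with $m=n=1$, and the second is $[E_0,F_1]=0$.

So $T$ is an endomorphism commuting with $*$ and $D$. It sends $x_n\mapsto x_{n+1}$ and $Y_{n+1}\mapsto Y_n$ for $n\ge0$. It fixes $\phi_1$, and $T\phi_k=c_{1,k-1}=\phi_k$ for $k\geq2$. Together with $*$, this gives the formulas for $T$ in (a).

The map $\rho T$ exchanges $E_1\leftrightarrow Y_2$, $E_0\leftrightarrow x_{-1}$, $K\leftrightarrow KC^{-2}$ and $C\leftrightarrow C^{-1}$. So it is an involution, and $T$ has inverse $\rho T\rho$.

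Extend $T$ by $T\sigma=\sigma$. Let $\eta$ be the automorphism of $\mathcal U$ multiplying $e_{\pm\alpha_0}$ by $\varepsilon$. On generators, $T_\alpha=T\eta\tau$. This proves (a).

### The relations

Section 3 gives (R1). Applying powers of $T$ to its results gives (R2) and (R3) for all indices.

Relation (R4) is covariant under $T$, so we may take $m=0$. For $n>0$ it is then the definition of $\phi_n$. For $n=0$ it is $[E_1,F_1]=\{K\}$. For $n<0$ apply $*$.

For (R5), commute $h_k$ with $K\phi_l^*=\kappa[x_0,y_{-l}]$. By (R2) and (R4),
$$[h_k,K\phi_l^*]=\kappa b_k\big(C^{-k}[x_0,y_{k-l}]-[x_k,y_{-l}]\big)=-\kappa b_k\{C^k\}K\phi^*_{l-k}.$$
So the derivation $[h_k,\cdot]$ multiplies $\Phi^*(z)=\exp(-\kappa\sum h_{-l}z^l)$ by the central element $-\kappa b_k\{C^k\}z^k$. This is (R5).

Conversely, take the algebra presented in (b), and put
$$K_1=K,\quad K_0=CK^{-1},\quad E_1=x_0,\quad E_0=-y_1K_0^{-1},\quad F_i=E_i^*.$$
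Relation (R4) gives $[E_i,F_i]=\{K_i\}$ and $\langle E_1,E_0\rangle=h_1$. Relations (R2), and (R3) with $m=n=0,-1,-2$, together with their $*$-images, give the Serre relations and $[E_i,F_j]=0$ for $i\ne j$. By (R2) and (R4), these elements generate the algebra. The two resulting homomorphisms are therefore mutually inverse. This proves (b). ∎

### The solved forms

Put $B(i,j)=x_ix_j-Qx_jx_i$. Relation (R3) says
$$B(i,j)=(Q-Q^{-1})x_{i+1}x_{j-1}+Q^{-1}B(i+1,j-1),\qquad B(i,i+1)=0.$$
Iterating, for $i<j$ we get
$$B(i,j)=(Q^2-1)\sum_{0<l<(j-i)/2}Q^{-l}x_{i+l}x_{j-l}+(Q-1)Q^{1-m}x_{i+m}^2,\tag7$$
where the last term occurs only if $j-i=2m$. Exponentiating (R2) gives
$$[x_n,\phi_m]=(Q^2-1)\sum_{l=1}^mQ^{-l}x_{n+l}\phi_{m-l},\qquad[\phi_m,y_n]=(Q^2-1)\sum_{l=1}^m(QC)^{-l}\phi_{m-l}y_{n+l}.\tag8$$
The lists in [KLT, Props. 4.1, 4.2] are (R1)–(R5), (7), (8) and their $*$-images, split into cases by the signs of the indices. Their Proposition 7.1 is the generating-function form of these relations.

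## 5. Proof of (c)

Define homomorphisms $\Delta',\Delta'':U\to U\otimes U$ by $K_i\mapsto K_i\otimes K_i$ and
$$\Delta'E_i=E_i\otimes K_i^{-1}+1\otimes E_i,\qquad\Delta'F_i=F_i\otimes1+K_i\otimes F_i,$$
$$\Delta''E_i=E_i\otimes K_i+1\otimes E_i,\qquad\Delta''F_i=F_i\otimes1+K_i^{-1}\otimes F_i .$$
Extend both by $\sigma\mapsto\sigma\otimes\sigma$, and let $\Delta$ be the flip of $\Delta'$. Put
$$\theta_\gamma=\exp_{1/Q_\gamma}(\kappa_\gamma E_\gamma\otimes F_\gamma),\qquad\Theta=\prod^\rightarrow\theta_\gamma=\Theta_+\Theta_0\Theta_- .$$
Identities between series are understood weight by weight.

The map $u\otimes v\mapsto u\otimes\sigma^{|u|}v$ embeds the graded tensor square of $\mathcal U$ in the ordinary tensor square of $U\rtimes\langle\sigma\rangle$. It sends $\Delta_q^{\rm op}$ to $\Delta'$, $\mathsf K\Delta_q\mathsf K^{-1}$ to $\Delta''$, and $R_\gamma$ to $\theta_\gamma$. So the first assertion of (c) is
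$$\Delta'(u)\,\Theta=\Theta\,\Delta''(u).\tag9$$

Two anti-automorphisms shorten the check.

- The map $\rho\otimes\rho$ exchanges $\Theta_+$ with $\Theta_-$ and fixes $\Theta$. It sends $\Delta'(u)$ to $\Delta''(\rho u)$.
- The map $\dagger:u\otimes v\mapsto v^*\otimes u^*$ inverts each $\theta_\gamma$, because $\exp_r(-w)\exp_{1/r}(w)=1$. It sends $\Delta'(u)$ to $\Delta'(u^*)$ and $\Delta''(u)$ to $\Delta''(u^*)$.

Hence it suffices to prove (9) for $u=E_1$.

**Lemma 2.** If $[H,w]=A-B$, $wA=rAw$ and $Bw=rwB$, then $(H-A)\exp_r(w)=\exp_r(w)(H-B)$.

*Proof.* The hypotheses give $[H,w^m]=(m)_r(Aw^{m-1}-w^{m-1}B)$. ∎

By (b), $[E_\gamma,\kappa_\gamma F_\gamma]=K_\gamma-K_\gamma^{-1}$ and $K_\gamma E_\gamma=Q_\gamma E_\gamma K_\gamma$. Define $\Delta_\gamma,\Delta'_\gamma,\Delta''_\gamma$ on this rank one algebra by the formulas above, with $\gamma$ in place of $i$. Apply Lemma 2 with
$$w=\kappa_\gamma E_\gamma\otimes F_\gamma,\quad H=1\otimes E_\gamma,\quad A=-E_\gamma\otimes K_\gamma^{-1},\quad B=-E_\gamma\otimes K_\gamma .$$
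Together with $\dagger$, it gives
$$\Delta'_\gamma(a)\,\theta_\gamma=\theta_\gamma\,\Delta''_\gamma(a).\tag{10}$$

**Lemma 3.** For all $u\in U$, $\ \theta_\alpha^{-1}\Delta'(u)\theta_\alpha=(T\otimes T)\Delta'(T^{-1}u)$.

*Proof.* By (5), $U$ is generated by $E_1,F_1,h_{\pm1}$ and the $K_i^{\pm1}$. Using $\dagger$, we need only check $E_1$ and $h_1$.

Since $T^{-1}E_1=-K_0^{-1}F_0$, the right side for $E_1$ is $\Delta''E_1$. So this case is (10).

For $h_1$, expanding $\langle\Delta'E_1,\Delta'E_0\rangle$ gives $\Delta'h_1=H-A$, where
$$H=h_1\otimes C^{-1}+1\otimes h_1,\qquad A=\kappa b_1\,x_0\otimes C^{-1}y_1 .$$
Take $B=(T\otimes T)A$, $w=\kappa x_0\otimes y_0$ and $r=Q^{-1}$. The hypotheses of Lemma 2 follow from (R2), $x_0x_1=Qx_1x_0$ and $y_1y_0=Qy_0y_1$. ∎

We iterate and pass to the limit, an idea from [KT]:
$$\nabla(u):=\Theta_+^{-1}\Delta'(u)\Theta_+=\lim_{N\to\infty}(T\otimes T)^N\Delta'(T^{-N}u).\tag{11}$$
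In particular $\nabla T=(T\otimes T)\nabla$.

Say that a tensor has *degree* $n$ and *charge* $j$ if its first factor has weight $n\delta+j\alpha$. The map $T\otimes T$ adds the charge to the degree.

All terms of $\Delta'(x_{-N})$ have degree at least $-N$. After applying $(T\otimes T)^N$, those of charge $j\geq2$ have degree at least $N$, so they vanish in the limit. Thus $\nabla x_0$ has no terms of charge $\geq2$.

The other terms can be read off from $\Theta_+=1+\kappa\sum_{n\geq0} x_n\otimes y_{-n}+(\text{charge}\ge2)$. By (R4),
$$\nabla x_0=\Delta'x_0+\kappa\sum_{n\ge0}x_n\otimes[x_0,y_{-n}]=1\otimes x_0+\sum_{n\ge0}x_n\otimes K\phi_n^* .$$
Applying $T$ and $\dagger$ gives
$$\nabla x_m=1\otimes x_m+\sum_nx_{m+n}\otimes C^mK\phi_n^*,\qquad\nabla y_m=y_m\otimes1+\sum_nC^mK^{-1}\phi_n\otimes y_{m-n}.\tag{12}$$
In particular $\nabla E_0=E_0\otimes K_0^{-1}+\sum\phi_n\otimes C^{-n}T^nE_0$. Applying $\rho\otimes\rho$ to this, we get
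$$\Theta_-\Delta''(x_0)\Theta_-^{-1}=x_0\otimes K+\sum_n\phi_n\otimes C^nx_{-n}.\tag{13}$$
Finally $\Theta_0=\exp\big(\sum\kappa b_k^{-1}h_k\otimes h_{-k}\big)$. So (R2) and its $*$-image give
$$\Theta_0(x_0\otimes1)\Theta_0^{-1}=\sum_nx_n\otimes\phi_n^*,\qquad\Theta_0^{-1}(1\otimes x_0)\Theta_0=\sum_n\phi_n\otimes C^nx_{-n}.$$
Hence $\Theta_0$ conjugates (13) into $\nabla x_0$. This proves (9).

### Uniqueness and the coproduct identities

Call a Verma module *generic* if the eigenvalues $\lambda_0,\lambda_1$ of $K_0,K_1$ on its highest vector $v$ are algebraically independent over the ground field.

**Lemma 4.**

(i) In a generic Verma module, only multiples of $v$ are killed by both $E_0$ and $E_1$.

(ii) Let $X$ be a series of total weight zero in a tensor power of $U$, with one marked factor lying in $U^-$. Suppose that $XA_i=B_iX$ for $i=0,1$, where each of $A_i,B_i$ is $E_i$ in the marked place plus terms of marked weight zero. If the part of $X$ of marked weight zero vanishes, then $X=0$. The same holds with $U^+,F_i$ in place of $U^-,E_i$, and in graded tensor powers of $\mathcal U$.

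*Proof.* (i) We use the quantum Casimir, as in [Lu, §6.1]. Let $\mathsf S$ be the antipode, so $\mathsf S(F_i)=-F_iK_i^{-1}$. Let $\Omega$ be the image of $\Theta$ under $a\otimes b\mapsto \mathsf S(b)a$. Applying this map to (9) with $u=F_i$ gives $\Omega F_i=F_iK_i^{-2}\Omega$.

So $\Omega$ multiplies a vector $F_{i_1}\cdots F_{i_n}v$ by $(\lambda_{i_1}\cdots\lambda_{i_n})^{-2}$ times a power of $Q$. For $n>0$ this scalar is not $1$. But $\Omega$ fixes every vector killed by $E_0$ and $E_1$.

(ii) Take a nonzero part of $X$ of least marked height. Its marked factors commute with both $E_i$. Applied to $v$, they contradict (i). The map $*$ gives the version for $U^+$. For $\mathcal U$, note that $w$ supercommutes with $e_{\alpha_i}$ exactly when $w\sigma^{|w|}$ commutes with $E_i$. ∎

Thus $\Theta$ is the only weight zero solution of (9) in $U^+\hat\otimes U^-$ with constant term $1$.

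Both $(\Delta_q\otimes1)R$ and $R^{13}R^{23}$ intertwine $(\Delta_q\otimes1)\Delta_q$ with $(\Delta_q\otimes1)\Delta_q^{\rm op}$. Remove the right factor $\mathsf K^{13}\mathsf K^{23}$ from each, and mark the third place. Both now have part $1$ in marked weight zero, so they are equal by Lemma 4(ii). The other coproduct identity follows in the same way, with the first place marked. This proves (c). ∎

## 6. Proof of (d)

Since $T\phi_k=\phi_k$, formula (11) shows that $\nabla\phi_k$ has charge zero. Take the charge zero part of
$$-\nabla(K^{-1}\phi_k)=\kappa[\nabla x_k,\nabla y_0],$$
using (12) and (R4). The terms containing $\phi^*$ cancel, and we get $\nabla\phi_k=\sum_n\phi_n\otimes C^{-n}\phi_{k-n}$. Hence
$$\nabla h_k=h_k\otimes C^{-k}+1\otimes h_k .\tag{14}$$
The formulas for $\Delta^D$ are the flips of (12), (14) and the $\dagger$-image of (14). Substitution shows that they are coassociative.

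It follows that
$$(\Delta_q\otimes1)(J)J^{12}\,\big((1\otimes\Delta_q)(J)J^{23}\big)^{-1}$$
commutes with the image of $(\Delta_q\otimes1)\Delta_q$. Its first factor lies in $\mathcal U^-$, and its part of weight zero in that factor is $1$. By Lemma 4(ii) it equals $1$. So $J$ is a twist.

The $R$-matrix of $\Delta^D$ is therefore $R_+^{-1}RJ=R_0\mathsf K\,(\mathsf K^{-1}R_-\mathsf K)R_+^{21}$. By the table, the last two factors are the parts $n<0$ and $n\ge0$ of the product for $\bar R$.

### The integral

Put $\omega_s=\prod_{i<j}(z_i-z_j)/(z_i-sz_j)$, expanded in the ratios $z_j/z_i$ with $i<j$.

By (R3), the series $\prod_{i<j}(z_i-Q^{-1}z_j)\,e(z_1)\cdots e(z_n)$ is antisymmetric. Its matrix coefficients in a highest weight module are homogeneous, with the powers of $z_n$ bounded below. So they are antisymmetric Laurent polynomials. Hence matrix coefficients of $e(z_1)\cdots e(z_n)$ have the form $G\omega_{1/Q}$, with $G$ a symmetric Laurent polynomial. Likewise, those of $f(z_1)\cdots f(z_n)$ have the form $G'\omega_Q$.

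For integers $\lambda_1\ge\dots\ge\lambda_n$ with multiplicities $m_k$, let $v_\lambda=\prod_k(m_k)_s!$. The Hall–Littlewood polynomial
$$P_\lambda=v_\lambda^{-1}\sum_{w\in S_n}w(z^\lambda/\omega_s)$$
is the monomial symmetric function of $\lambda$ plus terms lower in dominance order, with coefficients in $\mathbb Z[s]$ [Ma, III.1–2].

So for dominant $\mu$, the coefficient $[z^\mu](P_\lambda\omega_s)$ is $1$ if $\mu=\lambda$, and is $0$ unless $\mu\le\lambda$. For $|s|<1$, symmetrization shows that this coefficient is $v_\mu/n!$ times the torus average of $P_\lambda(z)P_\mu(z^{-1})\omega_s(z)\omega_s(z^{-1})$. That average is symmetric in $\lambda,\mu$. Hence the coefficient is $\delta_{\lambda\mu}$ for all $s$, and
$$G=\sum_\lambda[z^\lambda](G\omega_s)\,P_\lambda.\tag{15}$$

Next, integration over $D_n$ extracts the constant term of $z^\mu\omega_Q$. Indeed, unless $Q$ is a root of unity of order at most $n$, the origin is the only common zero of the $g_i$. The integral is then a Grothendieck residue, which depends holomorphically on parameters [GH, §5.1]. For small $Q$ the cycle is close to the unit torus, where the claim is clear. It follows in general by analytic continuation.

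Now insert (15) with $s=1/Q$. Both $D_n$ and the rational function $\omega_Q\omega_{1/Q}$ are symmetric, so
$$\frac1{n!}\oint_{D_n}G'\omega_Q\,G\omega_{1/Q}\prod_j\frac{dz_j}{2\pi iz_j}=\sum_\lambda v_\lambda^{-1}\,[z^{-\lambda}](G'\omega_Q)\,[z^\lambda](G\omega_{1/Q}).$$
The right side is the matrix coefficient of
$$\sum_\lambda v_\lambda^{-1}f_{\lambda_1}\cdots f_{\lambda_n}\otimes e_{-\lambda_1}\cdots e_{-\lambda_n}.$$
Multiplying both sides by $\kappa^n\varepsilon^{n(n-1)/2}$ gives the terms of order $n$ in the two expressions for $\bar R$. This proves (d). ∎

## 7. Proof of (e)

We show that $p$ solves an equation that is symmetric in the two simple roots, and that this equation has only one solution. The equation is of the wall-crossing type used for dynamical Weyl groups in [EV, OS].

### Rank one

Fix $\gamma$. In this subsection we drop it from the notation, writing $E=E_\gamma$, $F=\kappa_\gamma F_\gamma$, $K=K_\gamma$ and $r=Q_\gamma$. Let $\pi_t$ be the series $p_\gamma$ with a scalar $t$ in place of $t_\gamma$. The identity
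$$[E,F^m]=(m)_{1/r}(F^{m-1}K-K^{-1}F^{m-1})$$
gives $E\pi_1=0$. The linear anti-automorphism that exchanges $E,F$ and fixes $K$ then gives $\pi_1F=0$.

Consider modules $V=\bigoplus_{i\ge0}V_i$ in which $F$ raises $i$ by one, $E$ lowers it by one, and $K=\lambda r^{-i}$ on $V_i$. Call $V$ generic if $\lambda$ is transcendental. Then $\pi_1$ splits $V$ as $\ker E\oplus FV$. By the identity above, $V$ is a direct sum of Verma modules, in each of which $E$ kills only the top.

**Lemma 5.** Let $V$, $V'$ and $V\otimes V'$ be generic. Let $W$ be a graded piece of $V\otimes V'$, on which $K\otimes K=k$. Let $Z_t$ act on $V_i\otimes V'$ by $(t^2rk)^i$. Then on $W$,
$$\Delta(\pi_t)\,Z_t\,\theta=\theta^{21}Z_t\,\Delta''(\pi_t).$$

*Proof.* First let $t=1$ and write $Z=Z_1$. We may assume that $V$ is a Verma module with top vector $v\in V_0$. From (10), its flip, and the choice of $Z$, we get
$$\Delta(E)\,\theta^{21}Z=\theta^{21}Z\,(K\otimes1)\Delta''(E),\qquad Z\theta\,\Delta''(F)=\Delta(F)(K\otimes1)\,Z\theta .$$
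The first holds for maps from $W$, and the second for maps into $W$.

So both sides of the asserted identity kill the image of $\Delta''(F)$ and take values in $\ker\Delta(E)$. That image and $v\otimes V'$ together span $V\otimes V'$. A vector in that kernel is determined by its component in $v\otimes V'$. It therefore suffices to compare the blocks from $v\otimes V'$ to $v\otimes V'$. There $\theta$, $\theta^{21}$ and $Z$ contribute the identity, while $\Delta(\pi_1)$ and $\Delta''(\pi_1)$ both give $1\otimes\pi_\lambda$.

For general $t$, let $L$ be the Verma module with top vector $\ell$ and $K\ell=t\ell$. Apply the case just proved to the pair $(L\otimes V,\ V')$, where $L\otimes V$ is a module through $\Delta$. Take the block from $\ell\otimes W$ to itself.

This block can be computed factor by factor, since $\theta$ preserves $\ell\otimes V\otimes V'$ and $\theta^{21}$ preserves $FL\otimes V\otimes V'$. Let $g=t^i$ on $V_i$. The blocks of $\Delta(\pi_1),\ Z_1,\ \theta,\ \theta^{21},\ \Delta''(\pi_1)$ are respectively
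$$\Delta(\pi_t),\quad Z_tg^{-1},\quad g\theta g^{-1},\quad\theta^{21},\quad g\Delta''(\pi_t)g^{-1}.$$
Substituting these proves the lemma. ∎

### All roots

Let $\Theta_{<\gamma}$ and $\Theta_{>\gamma}$ be the partial products of $\Theta$. For $a$ in the rank one algebra of $\gamma$, we have
$$\Delta'(a)\,\Theta_{<\gamma}=\Theta_{<\gamma}\,\Delta'_\gamma(a),\qquad\Delta''_\gamma(a)\,\Theta_{>\gamma}=\Theta_{>\gamma}\,\Delta''(a).\tag{16}$$
By (9) and (10), these two identities are equivalent. For $\gamma=n\delta+\alpha$, the first is Lemma 3 iterated $n$ times. For $\gamma=n\delta$, it follows from (14), $\dagger$ and (R5). The case $\gamma=n\delta-\alpha$ follows by applying $\rho\otimes\rho$.

Let $M,N$ be Verma modules with highest vectors $v,v'$, whose highest weights $\lambda_i,\mu_i$ are four independent indeterminates. Let $W_\nu\subset M\otimes N$ be the weight space $\nu$ below the top. Define a character of the root lattice by
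$$z^\beta=Q^{{\rm ht}\,\beta}\,(K_\beta\otimes K_\beta)|_{W_\nu}.$$
Let $Z$ act by $z^\beta$ on vectors whose first factor lies $\beta$ below the top.

Since $t_\gamma^2Q_\gamma=Q^{{\rm ht}\,\gamma}$, Lemma 5 applies with this one $Z$ to all $\gamma$-strings of weight spaces in $M$ and $N$, for every $\gamma$. Combined with (16), whose first identity we flip, it gives
$$\Delta(p_\gamma)\ \Theta^{21}_{<\gamma}\,Z\,\Theta_{\ge\gamma}=\Theta^{21}_{\le\gamma}\,Z\,\Theta_{>\gamma}\ \Delta''(p_\gamma).$$
Only finitely many roots contribute on $W_\nu$. These identities therefore telescope to
$$\Delta(p)\,Z\,\Theta=\Theta^{21}Z\,\Delta''(p).\tag{17}$$

Let $p'$ be the image of $p$ under the automorphism of $U$ that exchanges the indices $0$ and $1$. This exchange fixes $\Theta$ by uniqueness, and the definition of $Z$ is symmetric. So $d=p-p'$ also satisfies (17).

Write $d=\sum_\nu d_\nu$, where $d_\nu\in U^-_{-\nu}U^+_\nu$ has coefficients rational in $K_0,K_1$. Then $d_0=0$. Suppose that $d_\nu\ne0$ with $\nu$ minimal. On $W_\nu$, only $d_\nu$ acts.

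Put $\mathbf v=v\otimes v'$. Under $\Delta''$ it generates a generic Verma module. By Lemma 4(i), $U^+_\nu$ pairs nondegenerately with the weight space of depth $\nu$ in that module. So $\Delta''(d_\nu)$ is nonzero on $W_\nu$. Apply (17) for $d$ to a vector that it does not kill. We obtain $w\ne0$ and $w'$ in $U^-_{-\nu}$ with
$$\Delta(w')\mathbf v=\Theta^{21}Z\,\Delta''(w)\mathbf v .$$
By the flip of (9), this says $\Delta''(w')^{21}\mathbf v=Z\Delta''(w)\mathbf v$.

The components in $v\otimes N$ give $w'=\lambda^{-\nu}w$. The components in $M\otimes v'$ give $\mu^{-\nu}w'=z^\nu w$. Hence $z^\nu=(\lambda\mu)^{-\nu}$. But $z^\nu$ is $(\lambda\mu)^{\nu}$ times a power of $Q$, which is a contradiction.

So $p=p'$. The outer factors of $p=p_{\delta-\alpha}\cdots p_\alpha$ have $t_\gamma=1$, and they give $E_0p=pF_1=0$. The outer factors of $p'$ give $E_1p=pF_0=0$. Every term of $p-1$ ends in some $E_i$, so $p^2=p$. This proves (e), and the theorem. ∎

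**Remark on the order.** Applying $*$ writes the projector as an increasing product, with the $m$-th term of each $p_\gamma$ multiplied by $t_\gamma^{2m}$. Without that change, the increasing product printed in [KLT] is not the projector. To see this, take
$$\xi=\{\lambda_0\}F_0F_1v-\{Q\lambda_0\}F_1F_0v$$
in a generic Verma module. Then $E_0\xi=0$ and $h_1\xi=Q^{-1}\{\lambda_0\}\{Q\}\{Q\lambda_0\lambda_1\}v$. So modulo $F_1F_0v$,
$$p_\alpha p_\delta p_{\delta-\alpha}\,\xi\equiv(1-Q^{-2})\{\lambda_0\}F_0F_1v\ne0 .$$
The projector must kill $\xi$, so the printed product is not equal to it.
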